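\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usetikzlibrary{shapes.geometric}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\eqdef}{\stackrel{\text{\tiny def}}{=}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathsf{tr}}

\begin{document}
\title[Fixed-Rank Energy Games]{Fixed-Rank Energy Games:\\ Pseudo-Polynomial Time and Exact Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jurdzi\'nski, Lazi\'c, and Schmitz (2015) solved energy games of fixed dimension in pseudo-polynomial time. We show that it is enough to fix the rank $r$ of the weights, however many counters there are, and we determine exact exponents. Let $N$ be the number of vertices times the largest weight. For each $r\geq2$, an initial credit $O(N^{2r+1})$ wins whenever some credit does, and the exponent $2r+1$ is optimal already in dimension~$r$. The given initial credit problem is solvable with running time exponent $2^{r-1}(r+1)!$, which is optimal under the Strong Exponential Time Hypothesis. For $r\geq3$, half of that number is, unconditionally, the optimal exponent for the norm of minimal winning credits.

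\smallskip\noindent\textsc{Key Words.} Energy game, bounding game, geometric dimension, Diophantine approximation, fine-grained complexity
\end{abstract}
\maketitle

\section{Introduction}

\subsubsection*{Energy Games\nopunct} model a controller that must never run out of any of $d$ resources. Two players move a token through a finite graph $(V,E)$, each edge adds a vector of $\ZZ^d$ to the current energy, and Player~1 loses if a coordinate becomes negative. The \emph{arbitrary initial credit} problem asks whether some initial energy lets her win, and is \textsf{coNP}-complete~\cite{velner15}. The \emph{given initial credit} problem, in which the initial energy is part of the input, is \textsf{2EXPTIME}-complete~\cite{courtois14,jls15}.

Both problems become easier when $d$ is fixed. Write $\|E\|$ for the largest absolute value of a weight and $N\eqdef|V|\cdot\|E\|$. After work by Br\'azdil, Jan\v car, and Ku\v cera~\cite{brazdil10} and by Chaloupka~\cite{chaloupka13}, the main result of Jurdzi\'nski, Lazi\'c, and Schmitz~\cite{jls15} solves the two problems in time $N^{O(d^4)}$ and $N^{2^{O(d\log d)}}$ respectively, and bounds the minimal winning credits by $(4N)^{(3d)^{4d}}$. It rests on a \emph{small hypercube property}: if Player~1 can keep the energy bounded, then she can keep its norm at most $(4N)^{2(d+2)^3}$. With Colcombet, the same authors lowered the first running time to $N^{O(d^3)}$~\cite{cjls17}.

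These bounds charge for every coordinate, even when the coordinates depend linearly on each other. A system with three stocks and many linear safety constraints on them has a large dimension, although its energy moves in a space of dimension three. For one-player vector addition systems, this observation has led to the study of the \emph{geometric dimension}~\cite{fu25,czerwinski26}. We ask whether two-player games admit a similar parameterisation, and what the true exponents are.

\subsubsection*{Contributions}
The \emph{rank} of a game graph is the dimension of the space spanned by the weights of its undirected cycles. It is at most the rank of the matrix of edge weights, hence at most $d$, and on strongly connected graphs it is the geometric dimension. Fix $r\geq2$ and let
\[\tau(r)\eqdef 2^{r-1}(r+1)!\;.\]
For graphs of rank at most $r$ and of any dimension $d$, we prove the following (Theorems~\ref{th-upper}, \ref{th-wide}, and~\ref{th-lower}).
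\begin{enumerate}
\item If Player~1 wins with some credit, then she wins with a credit of norm $O(N^{2r+1})$, and this can be decided in time $d^{O(1)}|E|\,N^{r(2r+1)}$. The small hypercube property holds with the same exponent $2r+1$. In both statements $2r+1$ is optimal, already for $d=r$.
\item The given initial credit problem is solvable in time $d^{O(1)}|E|\,N^{\tau(r)-1}$. Under the Strong Exponential Time Hypothesis (SETH), it is not solvable in time $O(|E|^{\tau(r)-\eta})$ for any $\eta>0$, even when $\|E\|=1$ and $d=2r$.
\item If $r\geq3$, all minimal winning credits have norm at most $d^{O(1)}N^{\tau(r)/2}$, and this exponent is optimal.
\end{enumerate}
Thus the hypothesis of fixed dimension in~\cite{jls15} can be weakened to fixed rank. Taking $r=d$ replaces the hypercube exponent $2(d+2)^3$ by its exact value $2d+1$. Items~2 and~3 also give the exact exponents for games on $r$ counters with lower and upper bounds~\cite{fahrenberg11,juhl13}.

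\subsubsection*{Overview}
Section~\ref{sec-games} defines the games and their rank. Section~\ref{sec-upper} derives the upper bounds from the new small hypercube property. This step follows the Rackoff-style argument~\cite{rackoff78} of~\cite{brazdil10,jls15}. It counts configurations as K\"unnemann et al.~\cite{kunnemann23} do for coverability, a problem that Czerwi\'nski et al.~\cite{czerwinski26} have parameterised by geometric dimension.

Section~\ref{sec-strategy} proves the small hypercube property. Player~1 steers the energy back towards the origin, as in Blackwell's approachability theorem~\cite{blackwell56} and in the hyperplane separation technique~\cite{chatterjee13}. She rounds the steering direction by simultaneous Diophantine approximation, in the spirit of Frank and Tardos~\cite{frank87}, and recurses inside the resulting hyperplane. The nested hyperplanes play the part of the perfect half-spaces of~\cite{jls15}, but a lattice determinant now bounds the cost of all the levels together.

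Section~\ref{sec-wide} constructs games that need a hypercube of the same size, by running Euclid's algorithm inside a small game graph. Section~\ref{sec-lower} turns these games into exact tests on bounded counters, which yields the remaining lower bounds. Two lemmas of linear algebra are proved in Appendix~\ref{sec-algebra}.

\section{Multi-Weighted Games and Their Rank}\label{sec-games}

\subsection{Game Graphs}
A \emph{game graph} $G=(V,E,d)$ has a finite set of vertices, each owned by Player~1 or by Player~2, and a finite set of edges $(v,\vec w,v')$ with \emph{weights} $\vec w\in\ZZ^d$. The owner of the current vertex chooses the next edge. We allow \emph{dead ends}, where the play stops, and we ignore isolated vertices. The weight of a path is the sum of the weights of its edges.

We write $\|\cdot\|$ for the maximum norm, $\|\cdot\|_2$ for the standard Euclidean norm, $\vec e_i$ for the unit vectors, and $\vec x|_I$ for the restriction of $\vec x$ to a set $I$ of coordinates. We assume $\|E\|\geq1$. Hidden constants depend only on the bound $r$ on the rank, unless we say otherwise. Running times count arithmetic operations and table look-ups, on integers whose length is linear in $\log(dN)$ and in the length of the given credit. Logarithms are binary.

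\subsection{Energy Games and Bounding Games}
Player~1 wins a play with \emph{initial credit} $\vec b\in\NN^d$ if $\vec b+\vec w\geq\vec 0$ for the weight $\vec w$ of every prefix, and the play does not stop at a dead end of hers. The \emph{Pareto limit} of a vertex is the set of minimal credits with which she has a winning strategy from it. A graph is \emph{solvent} if she wins from each of its vertices with some credit.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={font=\small},
 tri/.style={draw,regular polygon,regular polygon sides=3,inner sep=1pt,fill=gray!20}]
\node[tri](a) at (0,0){$v_0$};
\node[tri](b) at (3.5,0){$v_1$};
\path[->] (a) edge[bend left=18] node[above]{$(0,-W)$} (b)
 (b) edge[bend left=18] node[below]{$(0,-W)$} (a)
 (a) edge[loop left] node{$(W,1-W)$} (a)
 (b) edge[loop right] node{$(-W-1,W)$} (b);
\end{tikzpicture}
\caption{A game graph with two Player~1 vertices.}\label{fig-shuttle}
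\end{figure}

\begin{example}\label{ex-shuttle}
In Figure~\ref{fig-shuttle}, $W+1$ left loops and $W$ right loops have total weight $(0,1)$. Player~1 can therefore pay for a round trip between the vertices by taking each loop about $2W^2$ times. This strategy wins with a credit of order $W^3$.
\end{example}

In a game with \emph{capacities} $\vec c$, the energy must stay between $\vec 0$ and $\vec c$. This is the energy game on the \emph{doubled} graph, whose weights are $(\vec w,-\vec w)$, with credit $(\vec b,\vec c-\vec b)$~\cite{fahrenberg11}. In the \emph{bounding game}, Player~1 must keep the weights of the prefixes bounded. By the small hypercube property of~\cite{jls15}, she wins it if and only if she wins on the doubled graph with some credit.

\subsection{Rank and Breadth}
A \emph{walk} may traverse edges in either direction, and an edge traversed backwards contributes the opposite of its weight. A walk is \emph{simple} if it repeats no vertex, except that it may be closed. Let $S=S(G)\subseteq\RR^d$ be the span of the weights of closed walks, and let $S^+\eqdef\{\vec x\in S:\vec x\geq\vec 0\}$. The \emph{rank} of $G$ is $\dim S$. Doubling preserves it. We say that $G$ has \emph{breadth} at most $\beta$, where $\beta\geq1$, if the weight of every simple walk has norm at most $\beta$. One can always take $\beta=N$.

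Choose a rooted spanning forest of the underlying undirected graph, and let $\pi(v)$ be the weight of the forest walk to $v$ from its root. The \emph{normalisation} $\widehat G$ gives each edge $(v,\vec w,v')$ the new weight $\pi(v)+\vec w-\pi(v')$, which lies in $S\cap\ZZ^d$. This changes the weight of any walk by the weight of a simple walk, and leaves closed walks unchanged. Consequently, the weights of $\widehat G$ span $S$, its breadth is at most $2\beta$, and every walk of $G$ has a weight within distance $\beta$ of~$S$. Moreover, Player~1 wins with some credit from the same vertices in $G$ and in $\widehat G$.

We regard a coordinate $i$ as the linear form $\vec x\mapsto\vec x(i)$ on $S$. So we can speak of the \emph{rank} of a set of coordinates, of \emph{independent} sets, and of \emph{bases}. The \emph{closure} of $I$ is the set of coordinates in the span of $I$. The next lemma is proved in Appendix~\ref{sec-algebra}.

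\begin{lemma}\label{lem-cramer}
Let $G$ have rank $r\geq1$ and breadth at most $\beta$, and let $D\eqdef r\cdot r!\,(2\beta)^r$.
\begin{enumerate}
\item $\|\vec x\|\leq D\,\|\vec x|_I\|$ for every $\vec x\in S$ and every basis $I$ of coordinates.
\item The cone $S^+$ is generated by at most $d^r$ non-zero integer vectors of norm at most $D$, which can be computed in time $d^{O(1)}|E|$.
\end{enumerate}
\end{lemma}

\section{Complexity Upper Bounds}\label{sec-upper}

Let $h(0)\eqdef h(1)\eqdef1$ and $h(r)\eqdef 2r+1$ for $r\geq2$. With $\tau(0)\eqdef1$ and $\tau(1)\eqdef2$, we have
\begin{equation}\label{eq-tau}
\tau(r)=(h(r)+1)\,\tau(r-1)\qquad\text{for all }r\geq1\;.
\end{equation}

\subsection{Small Hypercube Property}
The \emph{lossy game} on $\widehat G$ maintains a vector $\vec x\in S$, initially $\vec 0$. Each edge adds its weight to $\vec x$. Between moves, Player~1 may \emph{discard} any vector of $S^+$, that is, subtract it from $\vec x$. She must avoid her dead ends. We prove the following in Section~\ref{sec-strategy}.

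\begin{lemma}\label{lem-cube}
Let $G$ have rank at most $r$ and breadth at most $\beta$. If Player~1 wins from $v$ with some credit, then she can play the lossy game on $\widehat G$ from $v$ so that $\|\vec x\|=O(\beta^{h(r)})$ at all times.
\end{lemma}

\begin{corollary}\label{cor-arbitrary}
Let $G$ have rank at most $r$ and breadth at most $\beta$.
\begin{enumerate}
\item If Player~1 wins from $v$ with some credit, then she can avoid her dead ends while ensuring that every prefix has weight $\vec y+\vec z$, with $\|\vec y\|=O(\beta^{h(r)})$ and $\vec z\in S^+$. In particular, a credit of norm $O(\beta^{h(r)})$ wins.
\item Given $\beta$, the set of such vertices $v$ is computable in time $d^{O(1)}|E|\,\beta^{r\,h(r)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For~(1), let $\vec z$ be the sum of the discarded vectors.

For~(2), we first make the discards integral, using the generators of Lemma~\ref{lem-cramer}. Player~1 keeps a pending vector $\vec p\in S^+$, initially $\vec 0$. When her strategy would discard $\vec z$, she writes $\vec p+\vec z$ as a non-negative combination of at most $r$ generators, by Carath\'eodory's theorem. She discards the integer parts and leaves the rest pending. Since $\|\vec p\|\leq rD$, the current vector is now integral and still has norm at most some $R=O(\beta^{h(r)})$.

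A vector of $S$ is determined by $r$ coordinates, so $S$ has at most $(2R+1)^r$ integer vectors of norm at most $R$. Consider the finite safety game in which she must stay among these vectors, and may discard generators one at a time between moves. She cannot discard forever, as each discard lowers the sum of the coordinates. Hence she wins the safety game from $(v,\vec 0)$ if and only if she wins from $v$ with some credit. That game has $d^{O(1)}|E|R^r$ edges and is solvable in linear time.
\end{proof}

In a doubled graph $S^+=\{\vec 0\}$. Thus, if Player~1 wins a bounding game of rank $r\geq2$, she can keep the norm of the energy in $O(N^{2r+1})$.

\subsection{Solving Energy Games}
Let $G$ have rank $r\geq1$. We define thresholds by $B_0\eqdef0$, $B_{r+1}\eqdef\infty$, and
\[N_k\eqdef N d^kB_1\cdots B_k\quad(k\leq r),\qquad R_k\eqdef c\,N_k^{h(r-k)},\quad B_{k+1}\eqdef B_k+R_k\quad(k<r)\;.\]
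The integer constant $c\geq1$ is chosen so that $R_k$ bounds $\|\vec y\|$ in Corollary~\ref{cor-arbitrary}(1) for rank at most $r-k$ and breadth at most $3N_k$. Since $N_{k+1}=O(d\,N_k^{h(r-k)+1})$, equation~\eqref{eq-tau} gives
\begin{equation}\label{eq-sizes}
N_k\leq d^{O(1)}N^{\tau(r)/\tau(r-k)}\qquad\text{and}\qquad B_r\leq d^{O(1)}N^{\tau(r)/2}\;.
\end{equation}

\subsubsection{Tracking Sets}
A \emph{configuration} is a pair $(v,\vec a)$ with $\vec a\in(\NN\cup\{\infty\})^d$. It is \emph{winning} if Player~1 wins from $v$ with some credit that agrees with $\vec a$ on the finite entries of $\vec a$.

The \emph{level} of $\vec a$ is the least $k$ such that $\{i:\vec a(i)<B_{k+1}\}$ has rank at most~$k$. The closure of that set is the \emph{tracking set} $\tr(\vec a)$. The \emph{abstraction} $\alpha(\vec a)$ replaces all entries outside $\tr(\vec a)$ by $\infty$. By minimality of $k$, we can greedily choose independent coordinates $i_1,\dots,i_k$ with $\vec a(i_j)<B_j$. We call them \emph{witnesses}; their closure is $\tr(\vec a)$. The definitions also give:
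\begin{equation}\label{eq-stable}
\parbox{.85\textwidth}{if $\vec a$ has level $k$, then changing entries outside $\tr(\vec a)$ to other values $\geq B_{k+1}$ preserves the level and the abstraction.}
\end{equation}

\subsubsection{Tracking Game Graphs}
Fix an \emph{origin} $(v_0,\vec b)$ with $\vec b\in\NN^d$. A configuration $(v,\vec a)$ is \emph{relevant} if its finite entries agree with a vector of $\vec b+\vec w+S$, where $\vec w$ is the weight of a walk from $v_0$ to~$v$. This affine space does not depend on the walk.

For a closed set $T$ of rank $k$, we define a graph $G_T$ of dimension $d$.
\begin{itemize}
\item Its vertices are the relevant configurations $(v,\vec a)$ such that $\tr(\vec a)=T$ and $\vec a$ is finite exactly on $T$. They have the same owner as $v$.
\item An edge $(v,\vec w,v')$ yields an edge of weight $\vec w$ from $(v,\vec a)$ to $(v',\vec a+\vec w)$, if the latter is a vertex.
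\item Otherwise it yields an \emph{exit}: an edge of weight $\vec w$ to a fresh dead end. This dead end belongs to Player~2 if $\vec a+\vec w\geq\vec 0$ and $(v',\vec a+\vec w)$ is winning, and to Player~1 if not.
\end{itemize}

\begin{lemma}\label{lem-tracking}
The graph $G_T$ has at most $|E|N_k/N$ edges, breadth at most $3N_k$, and rank at most $r-k$. At every exit with $\vec a+\vec w\geq\vec 0$, the level of $\vec a+\vec w$ is less than~$k$. Player~1 wins in $G_T$ from $(v,\vec a)$ with some credit if and only if $(v,\vec a)$ is a winning configuration.
\end{lemma}
\begin{proof}
By relevance, a vertex $(v,\vec a)$ is determined by $v$, its witnesses, and its entries at the witnesses. This leaves at most $d^kB_1\cdots B_k=N_k/N$ possibilities for each $v$. The first two bounds follow, since a simple walk traverses exits at most twice. The weight of a closed walk lies in $S$ and vanishes on $T$, which bounds the rank.

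A non-negative vector that is finite exactly on $T$ has level at most $k$. If its level is $k$, then its tracking set is $T$. This proves the claim about exits.

A strategy that wins from the configuration also wins in $G_T$. Conversely, Player~1 can follow a strategy for $G_T$ and switch to a winning strategy at an exit. The coordinates in $T$ stay non-negative because they are tracked. A finite credit suffices on the others because there are finitely many exits.
\end{proof}

\begin{theorem}\label{th-abstract}
Let $\vec a\in\NN^d$ have level $k<r$. If $(v,\alpha(\vec a))$ is winning, then Player~1 wins from $v$ with credit $\vec a$, by a strategy under which no coordinate ever falls more than $B_{k+1}$ below its initial value.
\end{theorem}
\begin{proof}
We use induction on $k$. Take $(v,\vec a)$ as the origin and let $T\eqdef\tr(\vec a)$. Player~1 follows the strategy of Corollary~\ref{cor-arbitrary}(1) in $G_T$. No coordinate falls by more than $R_k$, so those outside $T$ stay at least $B_{k+1}-R_k=B_k$. Those in $T$ stay non-negative.

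Suppose an exit is taken, and the actual configuration becomes $(v',\vec a')$. Let $\vec a''$ be $\vec a'$ with its entries outside $T$ replaced by $\infty$. Then $(v',\vec a'')$ is winning and has level $k'<k$. By~\eqref{eq-stable}, $\vec a'$ has level $k'$ and $\alpha(\vec a')=\alpha(\vec a'')\geq\vec a''$. The induction hypothesis applies, and the total fall is at most $R_k+B_k=B_{k+1}$.
\end{proof}

Together with~\eqref{eq-stable}, this shows that a configuration whose finite entries form a closed set is winning if and only if its abstraction is. (At level $r$ the abstraction changes nothing.)

\subsubsection{The Pareto Limit}
We also need to bound the fall from configurations of level $r$. Counting them would give $N_r$, which is about $B_r^2$. A geometric argument does better.

\begin{proposition}\label{pr-pareto}
If $r\geq3$, every vector of a Pareto limit has norm at most $d^{O(1)}B_r$.
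\end{proposition}
\begin{proof}
Let the origin $(v_0,\vec b)$ be winning. It suffices to find a winning strategy under which no coordinate falls by more than $d^{O(1)}B_r$. Take $D$ from Lemma~\ref{lem-cramer} with $\beta=N$, and let $\Delta\eqdef8d^rD^2B_{r-1}$ and $\Theta\eqdef B_r+3\Delta$. As $r\geq3$, we have $B_r\geq N_1B_{r-1}\geq N^{2r}B_{r-1}$, so $\Theta\leq d^{O(1)}B_r$.

For each basis of coordinates, call the point of $\vec b+S$ that vanishes on it a \emph{corner}. Player~1 follows any winning strategy until the energy $\vec a$ is at distance more than $\Theta$ from every corner. Until then it moves by steps of norm at most $N$ among at most $d^r$ sets of diameter $2\Theta$, so it stays within $d^r(2\Theta+N)$ of~$\vec b$. If $\vec a$ has level less than $r$, we conclude by Theorem~\ref{th-abstract}.

Otherwise, let $I$ consist of the first $r-1$ witnesses of $\vec a$, and let $T$ be its closure. Let $\vec p\in S$ vanish on $T$ and have norm $1$. Fix $j\notin T$. By Lemma~\ref{lem-cramer}, $|\vec p(j)|\geq1/D$. For every basis $I'$ of $T$ and every $\vec y$ within distance $N$ of $S$,
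\begin{equation}\label{eq-tube}
\Bigl\|\vec y-\frac{\vec y(j)}{\vec p(j)}\,\vec p\Bigr\|\leq D\,(\|\vec y|_{I'}\|+3N)\;.
\end{equation}
Indeed, for $\vec y\in S$ this holds without the term $3N$, by Lemma~\ref{lem-cramer} for the basis $I'\cup\{j\}$. Moving $\vec y$ by $N$ changes the left side by at most $2DN$ and $\|\vec y|_{I'}\|$ by at most $N$.

By~\eqref{eq-tube}, two vertices of $G_T$ with the same witnesses differ on $T$ by at most $4DB_{r-1}$. Hence, along any path of $G_T$, the coordinates in $T$ change by at most $5d^rDB_{r-1}$.

Replacing the entries of $\vec a$ outside $T$ by $\infty$ gives a winning vertex of $G_T$. From it, Player~1 follows Corollary~\ref{cor-arbitrary}(1). Each prefix has weight $\vec y+\vec z$, where $\|\vec y\|\leq R_{r-1}\leq B_r$ and $\vec z\geq\vec 0$ is a multiple of $\vec p$. With $I'=I$, the right side of~\eqref{eq-tube} is at most $\Delta$, both for this $\vec y$ and for the difference between $\vec a$ and the corner of $I\cup\{j\}$. Therefore
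\[|\vec y(j)|\leq|\vec p(j)|\,(B_r+\Delta)\qquad\text{and}\qquad\vec a(j)\geq|\vec p(j)|\,(\Theta-\Delta)\;.\]
So every coordinate $j\notin T$ stays at least $\Delta/D\geq B_{r-1}$. At an exit she continues as in the proof of Theorem~\ref{th-abstract}. The total fall is at most $d^r(2\Theta+N)+B_r$.
\end{proof}

\subsubsection{The Upper Bounds}
We can now collect the results of this section.

\begin{theorem}\label{th-upper}
Fix $r\geq2$. For game graphs of rank at most $r$ and any dimension $d$:
\begin{enumerate}
\item if some credit wins, then a credit of norm $O(N^{2r+1})$ wins, and the arbitrary initial credit problem is solvable in time $d^{O(1)}|E|\,N^{r(2r+1)}$;
\item the given initial credit problem is solvable in time $d^{O(1)}|E|\,N^{\tau(r)-1}$;
\item if $r\geq3$, every vector of a Pareto limit has norm at most $d^{O(1)}N^{\tau(r)/2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
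We may assume that the rank is exactly $r$, by adding a separate vertex with unit self-loops on fresh coordinates. Item~1 is Corollary~\ref{cor-arbitrary}. Item~3 follows from Proposition~\ref{pr-pareto} and~\eqref{eq-sizes}.

For item~2, take the input $(v_0,\vec b)$ as the origin. We build and solve the $d^{O(1)}$ graphs $G_T$ in order of increasing rank of $T$. The owner at an exit is found by looking up $(v',\alpha(\vec a+\vec w))$ in an earlier graph, and the answer is found by looking up $(v_0,\alpha(\vec b))$. Let $T$ have rank $k=r-m$. By Corollary~\ref{cor-arbitrary} and Lemma~\ref{lem-tracking}, it costs time $d^{O(1)}(|E|/N)\,N_k^{1+m\,h(m)}$. We have $1+m\,h(m)\leq\tau(m)$: this is clear for $m=0$, and otherwise follows from~\eqref{eq-tau} and $\tau(m-1)\geq m$. We conclude by~\eqref{eq-sizes}.
\end{proof}

\begin{remark}
Item~1 only needs each strongly connected component to have rank at most $r$. Solve the components in reverse topological order, treating the edges that leave them as exits, and add up their credits. In particular, item~1 holds for geometric dimension $r$, which is defined from directed cycles alone.

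Item~2 does not extend in this way unless $\mathsf P=\mathsf{NP}$. Given a CNF formula, take one coordinate per clause and credit $\vec 0$. Player~1 chooses a literal for each variable, which adds $1$ to the clauses it satisfies. A last edge subtracts $1$ everywhere and leads to a dead end of Player~2. This graph has unit weights and no directed cycle, and she wins if and only if the formula is satisfiable.
\end{remark}

\section{Winning Strategies for Player~1}\label{sec-strategy}

This section proves Lemma~\ref{lem-cube}. We may assume that $S$ has dimension exactly $r\geq1$, as the case $S=\{\vec 0\}$ is trivial. We restrict $\widehat G$ to the vertices from which Player~1 wins with some credit. Neither Player~2 nor a winning strategy leaves this set, so the restricted graph is solvent.

\subsection{Tight Edges}
The following potential is a variant of the energy progress measures of~\cite{brim11}.

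\begin{lemma}\label{lem-tight}
Let $H$ be solvent and $\lambda\in\NN^d$. There is a function $\xi$ from vertices to $\NN$ with the following properties, where an edge $(v,\vec w,v')$ is called \emph{tight} if $\xi(v)+\lambda\cdot\vec w=\xi(v')$, and \emph{slack} if $\xi(v)+\lambda\cdot\vec w\geq\xi(v')+1$.
\begin{enumerate}
\item Every edge of Player~2 is tight or slack.
\item Let $H_\lambda$ keep the tight edges, replace each slack edge by an edge of weight $\vec 0$ to a fresh dead end of Player~2, and omit the other edges. Then $H_\lambda$ is solvent.
\item Each $\xi(v)$ equals $-\lambda\cdot\vec w$ for the weight $\vec w$ of some simple path.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi(v)$ be the least $n\in\NN$ for which some strategy $\sigma_v$ from $v$ wins with some credit and also ensures $n+\lambda\cdot\vec w\geq0$ for every prefix weight $\vec w$. It exists because $\lambda\geq\vec 0$. If a prefix consistent with $\sigma_v$ has weight $\vec w$ and ends in $v'$, then the residual strategy shows that $\xi(v)+\lambda\cdot\vec w\geq\xi(v')$. So under $\sigma_v$, the first edge that is not tight is slack. This gives~(1) and~(2).

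For~(3), it suffices to find a path of tight edges from $v$ to a vertex where $\xi=0$. Suppose there is none. Follow $\sigma_v$ until a slack edge is taken, to $v'$ say, and then follow $\sigma_{v'}$. This strategy wins with some credit and works for $n=\xi(v)-1\geq0$, a contradiction.
\end{proof}

This already settles $r=1$. Write $S=\RR\vec p$, where $\|\vec p\|=1$ and $\vec p(i)>0$ for some $i$, and identify $x\vec p$ with $x$. While $x\leq0$, Player~1 chooses edges that are tight or slack for $\lambda=\vec e_i$. By~(3), any path of such edges has weight at least $-2\beta$. While $x>0$, she does the same for a coordinate where $\vec p$ is negative; if there is none, she discards $x\vec p$. Then $|x|\leq4\beta$ at all times.

\subsection{Rounding Directions}
Now let $r\geq2$. By John's theorem~\cite{john48}, $S$ has an inner product $\langle\cdot,\cdot\rangle$ whose norm satisfies $\|\vec x\|\leq|\vec x|\leq\sqrt r\,\|\vec x\|$. We use it to measure energy vectors, and linear forms on subspaces of $S$. For coefficient vectors in $\RR^d$, lengths, projections, and $\perp$ refer to the standard dot product. Let
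\[\kappa\eqdef2^{r+1}\sqrt r\,\beta\;,\qquad\eps\eqdef\frac1{24\cdot20^r\kappa}\;,\qquad\delta_j\eqdef\frac{\eps}{4^j\sqrt r}\;.\]
A subspace $L\subseteq\RR^d$ of dimension $j$ is \emph{admissible} if
\begin{itemize}
\item it is spanned by vectors of $\NN^d$ whose supports together form an independent set of coordinates, and
\item in the projection of $\ZZ^d$ onto $L^\perp$, all non-zero vectors have length at least~$\delta_j$.
\end{itemize}
The space $\{\vec 0\}$ is admissible. For admissible $L$, the space $S_L\eqdef S\cap L^\perp$ has dimension $r-j$. We put $S_L^+\eqdef S_L\cap S^+$ and
\[\mu(L)\eqdef\frac{\kappa^{r-j}}{\det(L\cap\ZZ^d)}\;,\qquad\text{so that }\mu(\{\vec 0\})=\kappa^r\;.\]
The number $\mu(L)$ is the budget for the recursion. An expensive rounding at one level leaves a smaller budget to the next.

\begin{lemma}\label{lem-round}
Let $L$ be admissible of dimension $j<r$, and let $u$ be a linear form of norm $1$ on $S_L$ that is non-negative on $S_L^+$. There are $\lambda\in\NN^d$ and $t,q>0$ such that $L'\eqdef L+\RR\lambda$ is admissible of dimension $j+1$, and
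\begin{gather}
|\lambda\cdot\vec y-t\,u(\vec y)|\leq\eps|\vec y|\quad\text{for all }\vec y\in S_L\;,\label{eq-approx}\\
\mu(L')=\mu(L)/q\;,\qquad\Omega(1)\leq q\leq O(\mu(L))\;,\qquad t\kappa=O(q)\;.\label{eq-budget}
\end{gather}
\end{lemma}
\begin{proof}
Let $J$ be the support of $L$. By Farkas' lemma, $u$ is the restriction of a non-negative combination of coordinates. View this combination as a form on $S$, and apply Carath\'eodory's theorem modulo the span of the coordinates in $J$. We obtain a basis $I\supseteq J$ and a vector $\vec u\in\RR^I$, non-negative outside $J$, with $u(\vec y)=\vec u\cdot\vec y$ on $S_L$. Projecting $\vec u$ onto $L^\perp$ preserves these properties, so assume $\vec u\in L^\perp$.

The projection $\Gamma$ of $\ZZ^I$ onto $L^\perp$ is a lattice of dimension $r-j$ and determinant $1/\det(L\cap\ZZ^d)$. Lemma~\ref{lem-lattice} gives a primitive $\gamma\in\Gamma$ and $t>0$ with
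\[\|\gamma-t\vec u\|_2\leq\delta_j/2\;,\qquad\delta_j\leq\|\gamma\|_2=O(\kappa^{r-j-1}\det\Gamma)\;,\]
such that the non-zero vectors in the projection $\Gamma'$ of $\Gamma$ onto $\gamma^\perp$ have length at least $\delta_{j+1}$.

Let $\lambda\in\ZZ^I$ project to $\gamma$. Outside $J$, its entries equal those of $\gamma$. They exceed $-1$, so they are non-negative. Adding large multiples of the generators of $L$ makes $\lambda\geq\vec 0$. The projection of $\ZZ^d$ onto $L'^\perp$ is the orthogonal sum of $\Gamma'$ and the integer vectors supported outside $I$, so $L'$ is admissible.

Put $q\eqdef\kappa\|\gamma\|_2$. The bounds on $q$ follow from those on $\|\gamma\|_2$, and $\mu(L')=\mu(L)/q$ because $\det\Gamma'=\det\Gamma/\|\gamma\|_2$. Finally, for $\vec y\in S_L$ we have $\lambda\cdot\vec y=\gamma\cdot\vec y$ and $\|\vec y|_I\|_2\leq\sqrt r\,|\vec y|$. This gives~\eqref{eq-approx}, and also $t\leq\sqrt r\,\|t\vec u\|_2\leq2\sqrt r\,\|\gamma\|_2$.
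\end{proof}

\subsection{Playing in Phases}
For the induction, we give Player~2 an extra power in the lossy game. At any time he may \emph{jump}: he puts the token on any vertex and leaves $\vec x$ unchanged.

\begin{lemma}\label{lem-phases}
There are constants $A_0,\dots,A_r$ with the following property. Let $L$ be admissible of dimension $j$, and let $H$ be a solvent graph with weights in $S_L$ and breadth at most $2^{j+1}\beta$. From every vertex, Player~1 has a strategy that only discards vectors of $S_L^+$ and ensures
\[|\vec x|\leq\kappa\,\bigl(A_j\,\mu(L)^2+20^{r-j}k\bigr)\]
at all times, where $k$ is the number of jumps so far.
\end{lemma}
Lemma~\ref{lem-cube} is the case $L=\{\vec 0\}$ and $k=0$, where the bound is $A_0\kappa^{2r+1}$.
\begin{proof}
We use downward induction on $j$. If $j=r$ then $S_L=\{\vec 0\}$ and there is nothing to prove. Let $j<r$, and write $\mu\eqdef\mu(L)$ and $C\eqdef20^{r-j-1}$. Note that $|\vec w|\leq\kappa$ for the weight $\vec w$ of every simple walk of $H$.

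\smallskip\noindent\emph{The strategy.}
At the start of a phase, Player~1 discards the point of $S_L^+$ nearest to the current vector, which does not increase its norm. Let $\vec x_0$ be the result and $\rho\eqdef|\vec x_0|$. By the choice of a nearest point, $u(\vec y)\eqdef-\langle\vec x_0,\vec y\rangle/\rho$ is non-negative on $S_L^+$. If $\rho=0$, let $u$ instead be a positive multiple, of norm $1$, of a coordinate that does not vanish on $S_L$. Take $\lambda,t,q,L'$ from Lemma~\ref{lem-round} and $\xi$ from Lemma~\ref{lem-tight}.

The closed walks of $H_\lambda$ have weights orthogonal to $\lambda$. Its normalisation is therefore solvent, has weights in $S_{L'}$, and has breadth at most $2^{j+2}\beta$. Player~1 starts a fresh simulation of the inductive strategy on that graph, and copies its moves and discards. She passes actual jumps on to the simulation. When a slack edge is taken, she simulates the move to its dead end, followed by a jump to its true target. The phase ends when the number $s$ of slack edges and the number $k$ of actual jumps in it add up to
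\[M\eqdef\bigl\lceil\max\bigl(A_{j+1}\,\mu(L')^2,\;4t\kappa\bigr)\bigr\rceil\;.\]
A phase may last forever. By~\eqref{eq-budget}, $M=O(\mu^2/q^2+q)$, and so
\begin{equation}\label{eq-M}
M=O(\mu^2)\qquad\text{and}\qquad t\kappa M=O(\mu^2/q+q^2)=O(\mu^2)\;.
\end{equation}

\smallskip\noindent\emph{During a phase.}
Write the current vector as $\vec x_0+\vec y$. The simulated vector has norm at most $\kappa(M+CM)$. It differs from $\vec y$ by the weights of at most $M$ slack edges, and by the effect of normalisation on at most $M+1$ paths. Hence
\[|\vec y|\leq Y\eqdef5C\kappa M=O(\kappa\mu^2)\;.\]

\smallskip\noindent\emph{At the end of a phase.}
We claim that
\begin{equation}\label{eq-phase}
|\vec x_0+\vec y|\leq\max\bigl(\rho+20C\kappa k,\;O(\kappa\mu^2)\bigr)\;.
\end{equation}
If $k\geq M/4$, this holds because $Y\leq20C\kappa k$. If $\rho<2tY^2/M$, it holds because $2tY^2/M=50C^2\kappa\cdot t\kappa M=O(\kappa\mu^2)$ by~\eqref{eq-M}.

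In the remaining case, $s>3M/4$ and $\rho\geq2tY^2/M$. By Lemma~\ref{lem-tight}(3) and~\eqref{eq-approx}, we have $0\leq\xi\leq(t+\eps)\kappa$. The phase consists of $k+1$ paths of tight or slack edges, and the copied discards are orthogonal to $\lambda$. Therefore $\lambda\cdot\vec y\geq s-(k+1)(t+\eps)\kappa$. As $k+1\leq M$, we have $\eps((k+1)\kappa+Y)\leq6C\kappa\eps M\leq M/4$. Using~\eqref{eq-approx} again, and then $t\kappa\leq M/4$, we get
\[t\,u(\vec y)\geq\tfrac34M-\tfrac14M-(k+1)t\kappa\geq\tfrac14M-kt\kappa\;.\]
It follows that
\[|\vec x_0+\vec y|^2=\rho^2-2\rho\,u(\vec y)+|\vec y|^2\leq\rho^2+2\rho k\kappa-\frac{\rho M}{2t}+Y^2\leq(\rho+k\kappa)^2\;,\]
which proves~\eqref{eq-phase}.

By induction over the phases, the norm between two phases is at most $O(\kappa\mu^2)$ plus $20C\kappa$ for each jump so far. During a phase it exceeds this by at most $Y$. As $20C=20^{r-j}$, the lemma holds for a suitable $A_j$.
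\end{proof}

\section{Games that Need Large Hypercubes}\label{sec-wide}

In Example~\ref{ex-shuttle}, measure the energy in the direction $(t,1)$. The left loop loses energy when $t<(W-1)/W$, and the right one loses energy when $t>W/(W+1)$. So a change of direction of about $W^{-2}$ forces Player~1 to change sides. We shall replace the loops by small acyclic games that force almost $W^2$ such changes, and almost $W^m$ in dimension~$m$.

\subsection{Circuits}
A \emph{circuit} is an acyclic game graph with an entry vertex and a single dead end, called its end. Its \emph{size} is its number of edges. Its \emph{value} at a real vector $\lambda$ is the outcome when Player~1 maximises, and Player~2 minimises, $\lambda\cdot\vec w$ for the weight $\vec w$ of the path from the entry to the end. The value is continuous and positively homogeneous in $\lambda$.

An edge computes a linear form, and a vertex computes a maximum or a minimum, possibly of shared subcircuits. Sequential composition computes sums. Exchanging the players and negating the weights computes the opposite value. We can also substitute a circuit for an edge.

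Let $\CC\eqdef\{(u,v):0\leq u\leq v\}$, and call $u/v$ the \emph{slope} of a non-zero point of $\CC$. For a power of two $U$, define the \emph{folds}
\begin{equation}\label{eq-fold}
z_0\eqdef Uu\;,\qquad y_n\eqdef z_{n-1}-2^{-n}Uv\;,\qquad z_n\eqdef|y_n|\qquad(1\leq n\leq\log U)\;.
\end{equation}
Since $z_n=\max(y_n,-y_n)$ and $-z_n=\min(y_n,-y_n)$, one circuit of size $O(1+\log U)$, with weights of norm at most $U$, has vertices for all the $\pm y_n$ and $\pm z_n$.

\begin{lemma}\label{lem-table}
Let $U\geq4$ be a power of two and $X\subseteq\{0,\dots,U\}$. There is a circuit of size $O(U\log U)$ with only $O(\log U)$ non-zero weights, all of norm at most $U$, with the following property. At a non-zero $(u,v)\in\CC$, its value is at least $v/2$ if $Uu/v$ is within distance $1/2$ of $X$, and at most $0$ if $Uu/v$ is at distance more than $1$ from~$X$.
\end{lemma}
\begin{proof}
By homogeneity, take $v=1$ and view the $y_n$ as functions of $\theta=Uu\in[0,U]$. They are $1$-Lipschitz and integral at integers. The function $y_n$ vanishes exactly at the odd multiples of $2^{-n}U$, and changes sign there. So the $U$ open unit intervals have distinct sign vectors. Exactly one $y_n$ vanishes at each integer $0<a<U$, and none vanishes at $0$ or $U$.

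For an integer $a$, let $g_a$ be the minimum of $\operatorname{sgn}(y_n(a))\,y_n$ over all $n$ with $y_n(a)\neq0$. Then $g_a\geq1/2$ within distance $1/2$ of $a$. It is positive on no unit interval except those adjacent to $a$, so by continuity $g_a\leq0$ at distance more than $1$. Take the maximum of $0$ and of the $g_a$ with $a\in X$.
\end{proof}

\subsection{Euclid's Algorithm as a Circuit}
Fix an integer $s\geq1$, on which hidden constants may depend in this subsection, and let $M$ be large. Consider consecutive fractions $p/q<p'/q'$ in the Farey sequence of order $M$, so that $p'q-pq'=1$~\cite{hardy}. If $q>M/2$, we call the unimodular map
\[A(u,v)\eqdef u\cdot(p',q')+v\cdot(p,q)\]
a \emph{digit}. There are $\sum_{M/2<q\leq M}\varphi(q)=\Theta(M^2)$ digits.

A digit maps $\CC$ into $\CC$ and multiplies the second coordinate by at least $M/2$. It acts on slopes by $t\mapsto(p't+p)/(q't+q)$, whose derivative on $[0,1]$ is at least $(2M)^{-2}$. The slopes of $A\CC$ run from $p/q$ to $(p+p')/(q+q')$, which is at least $(2M)^{-2}$ below $p'/q'$. It follows that
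\begin{equation}\label{eq-apart}
\parbox{.85\textwidth}{for distinct words of $n$ digits, the slopes of the cones $A_1\cdots A_n\CC$ form intervals at distance at least $(2M)^{-2n}$ from each other.}
\end{equation}
Let $\CC_j$ be the union of all the cones $A_1\cdots A_j\CC$, so that $\CC=\CC_0\supseteq\CC_1\supseteq\cdots$. A non-zero $\lambda\in\CC_j$ determines its digits $A_1,\dots,A_j$ and its \emph{remainders} $\lambda_i=(u_i,v_i)\eqdef(A_1\cdots A_i)^{-1}\lambda\in\CC$ for $i\leq j$.

The remainder $\lambda_j$ depends on $\lambda$ with coefficients of order $M^j$, and we want to compute it with weights that are hardly larger. As in Lehmer's version of Euclid's algorithm~\cite{lehmer38}, we read a whole block of digits off the leading bits of an earlier remainder.

\begin{lemma}\label{lem-euclid}
Let $j\leq s^2$ and $K\geq M^s$, and let $\vec a\in\ZZ^2$ have norm at most $K$. There is a circuit of size $M^{2s}(\log K)^{O(1)}$, with weights of norm $O(KM^{j+2\lceil j/s\rceil})$, whose value at every non-zero $\lambda\in\CC_j$ is $\vec a\cdot\lambda_j$.
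\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$ one edge suffices. Let $j>0$ and $i\eqdef s\lfloor(j-1)/s\rfloor$, so that $1\leq j-i\leq s$ and $\lceil i/s\rceil=\lceil j/s\rceil-1$.

We first build a \emph{selector} $g_{\mathcal B}$ for any set $\mathcal B$ of digits. Let $U$ be the least power of two with $U\geq2(2M)^{2(j-i)}$. By~\eqref{eq-apart}, values of $Uu_i/v_i$ that correspond to different digits $A_j$ differ by at least $2$. Let $X$ be the set of integers within distance $1/2$ of a value for which $A_j\in\mathcal B$. Let $g_{\mathcal B}$ be the value at $\lambda_i$ of the circuit of Lemma~\ref{lem-table}, multiplied by $K'\eqdef\lceil4KM(2/M)^{j-1-i}\rceil$. Since $v_i\geq(M/2)^{j-1-i}v_{j-1}$, we have on $\CC_j$
\[g_{\mathcal B}\geq2KMv_{j-1}\ \text{ if }A_j\in\mathcal B\;,\qquad g_{\mathcal B}\leq0\ \text{ otherwise.}\]
To compute $g_{\mathcal B}$ from $\lambda$, we substitute circuits given by the induction hypothesis at $i$ for the $O(\log M)$ edges of non-zero weight. These edges carry forms of norm at most $K'U=O(KM^{j-i+2})$, where the rounding in $K'$ is harmless because $K\geq M^s$. The resulting weights have norm $O(KM^{j-i+2}M^{i+2\lceil i/s\rceil})=O(KM^{j+2\lceil j/s\rceil})$.

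Now $\vec a\cdot\lambda_j=\vec a\cdot A_j^{-1}\lambda_{j-1}$ is a combination of $u_{j-1}$ and $v_{j-1}$, whose coefficients are integers of absolute value at most $2KM$ that depend only on $A_j$. Write them in binary. Then $\vec a\cdot\lambda_j$ is a fixed signed sum of $O(\log K)$ terms, each equal to $2^nz$ if $A_j$ lies in some set $\mathcal B$ and to $0$ otherwise, where $z\in\{u_{j-1},v_{j-1}\}$ and $2^n\leq2KM$. As $0\leq2^nz\leq2KMv_{j-1}$, such a term equals
\[\max\bigl(0,\min(2^nz,\;g_{\mathcal B})\bigr)\;.\]
The induction hypothesis at $j-1$ computes $2^nz$ within the required bound on weights. In all, we use $O(\log^2K)$ circuits from the induction hypothesis and $O(M^{2s}\log^2K)$ further edges. This gives the bound on the size, because $j\leq s^2$ is bounded.
\end{proof}

\begin{lemma}\label{lem-alternate}
Fix $m\geq2$ and $\eps>0$. For all large $W$, there are $m$-dimensional circuits $F_0$ and $F_1$, of size at most $W^\eps$ and with weights of norm at most $W$, such that:
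\begin{enumerate}
\item $\max(F_0(\lambda),F_1(\lambda))>0$ for all $\lambda\in\RR^m\setminus\{\vec 0\}$;
\item there are $\vec n\in[0,1]^m$ with $\vec n(1)=0$ and $\vec n(2)=1$, and $1<t_0<\dots<t_P<2$ with $P\geq W^{m-\eps}$, such that $F_{i\bmod2}(t_i\vec e_1+\vec n)<0$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Two variables.} Let
\[\chi\eqdef\max(-u,u-v)\;,\qquad\chi_0\eqdef\max(-u,3u-v)\;,\qquad\chi_1\eqdef\max(2v-3u,u-v)\;.\]
These functions are non-positive exactly on $\CC$ and on its subcones of slopes $[0,\frac13]$ and $[\frac23,1]$ respectively, and negative in their interiors. With $k\eqdef s^2$ and $\sigma\in\{0,1\}$, let
\[f_\sigma(\lambda)\eqdef\max\Bigl(\chi(\lambda),\ \max_{1\leq j\leq k}\ \min_{A\text{ a digit}}\chi(A^{-1}\lambda_{j-1}),\ \chi_\sigma(\lambda_k)\Bigr)\;.\]
Here each linear form in a remainder stands for its circuit from Lemma~\ref{lem-euclid} with $K=2M^s$, so $f_\sigma$ is defined on all of $\RR^2$.

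If $\lambda\notin\CC$, the first term is positive. If $\lambda\in\CC_{j-1}\setminus\CC_j$, the $j$th middle term is computed correctly and is positive. If $\lambda\in\CC_k$ is non-zero, one of $\chi_0(\lambda_k)$ and $\chi_1(\lambda_k)$ is positive. Hence $\max(f_0,f_1)>0$ away from the origin.

For each word of $k$ digits, $f_0$ is negative where $\lambda_k$ has slope $\frac16$, and $f_1$ is negative where it has slope $\frac56$. Digits act increasingly on slopes. So by~\eqref{eq-apart}, $f_0$ and $f_1$ are alternately negative along $\Omega(M^{2s^2})$ increasing slopes in $(0,1)$. The circuits have size $M^{2s+2}(\log M)^{O(1)}$ and weights of norm $O(M^{s^2+3s})$. Take $s$ large in terms of $\eps$, and $M\eqdef\lfloor W^{1/(s^2+4s)}\rfloor$. Then the size is at most $W^\eps$, the weights have norm at most $W$, and there are at least $W^{2-\eps}$ alternations.

\smallskip\noindent\emph{A plane in $\RR^m$.} Let $Q$ be the largest power of two with $Q\leq W$, and let $U\eqdef Q^{m-2}$. Let $\Pi$ be the plane defined by $\lambda(i)=Q\,\lambda(i+1)$ for $2\leq i<m$. Put $u\eqdef\lambda(1)-\lambda(2)$ and $v\eqdef\lambda(2)$, and let $z\eqdef z_{\log U}$ be the last fold in~\eqref{eq-fold}. On $\Pi$ we want the values $f_\sigma(z,v)/U$.

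Substitute folding circuits for the edges of $f_\sigma$, and divide by $U$. Every edge then carries a form $au+b\,v/U$, with integers $a=O(W)$ and $b=O(WU)$. On $\Pi$ we have $\lambda(i)=Q^{m-i}v/U$ for $i\geq2$. So writing $b$ in base $Q$ turns this form into an integer weight of norm $O(W)$. This defines circuits $F'_\sigma$ of size at most some $Z=O(W^\eps\log W)$.

Since $(z,v)\neq\vec 0$ on $\Pi\setminus\{\vec 0\}$, they satisfy~(1) on $\Pi$. Let $\vec n\in\Pi$ have $\vec n(1)=0$ and $\vec n(2)=1$. As $t$ runs from $1$ to $2$, the ratio $z/v$ at $t\vec e_1+\vec n$ sweeps $[0,1]$ monotonically $U$ times. Dropping at most one point per sweep, we obtain $\Omega(W^{m-\eps})$ alternating points as in~(2).

\smallskip\noindent\emph{The whole space.} If $m=2$ we are done. Otherwise let $\nu(\lambda)\eqdef\max_{2\leq i<m}|\lambda(i)-Q\,\lambda(i+1)|$. Every $\lambda$ is within distance $2\nu(\lambda)/Q$ of the point $\lambda'\in\Pi$ with the same first two coordinates. As $F'_\sigma$ is $O(ZW)$-Lipschitz, $|F'_\sigma(\lambda)-F'_\sigma(\lambda')|\leq Z'\nu(\lambda)$ for an integer $Z'=O(Z)$. Let $F_\sigma\eqdef F'_\sigma+(Z'+1)\nu$. It agrees with $F'_\sigma$ on $\Pi$, and $F_\sigma(\lambda)\geq F'_\sigma(\lambda')+\nu(\lambda)$, which gives~(1). Its size is $O(Z)$ and its weights have norm $O(ZW)$. Starting from a smaller $\eps$ and a slightly smaller power of $W$ yields the stated bounds.
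\end{proof}

\subsection{Shuttle Games}
We can now show that the exponent $h(m)$ is optimal, for energy games and for bounding games.

\begin{theorem}\label{th-wide}
Fix $m\geq1$ and $\eps>0$. For all large $W$, one can construct in time $W^{O(\eps)}$ an $m$-dimensional game graph $H(m,W)$ with an initial vertex, no dead ends, at most $W^\eps$ edges, and weights of norm at most $W$, such that:
\begin{enumerate}
\item Player~1 can keep the norm of all prefix weights at most $W^{h(m)+\eps}$;
\item every winning credit has norm at least $W^{h(m)-\eps}$;
\item under every strategy that wins with some credit, the first coordinate takes two values that differ by at least $W^{h(m)-\eps}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $m=1$, take a cycle with weights $-W$ and $W$. For $m\geq2$, apply Lemma~\ref{lem-alternate} with a sufficiently small multiple of $\eps$. Its construction only enumerates words of at most $s$ digits, so it takes time $W^{O(\eps)}$. The graph has two Player~1 vertices $v_0$ and $v_1$, of which $v_0$ is initial. From $v_\sigma$ she may enter $F_\sigma$, whose end leads back to $v_\sigma$, or move to $v_{1-\sigma}$ with weight $-W\vec e_2$.

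By compactness, $\max(F_0,F_1)\geq\eta$ on the Euclidean unit sphere for some $\eta>0$. Let the current total weight be $\vec x$, and let $\lambda$ be a unit vector with $\vec x=-\|\vec x\|_2\lambda$. Player~1 goes to a vertex $v_\sigma$ with $F_\sigma(\lambda)\geq\eta$, and plays $F_\sigma$ optimally $\lceil(W+1)/\eta\rceil$ times. This adds a vector $\vec y$ with $\lambda\cdot\vec y\geq1$, whose length has a bound $Y$ independent of~$\vec x$. Since $\|\vec x+\vec y\|_2^2\leq\|\vec x\|_2^2-2\|\vec x\|_2+Y^2$, repeating this keeps the total weight uniformly bounded. Corollary~\ref{cor-arbitrary}(1) for the doubled graph now gives~(1).

Fix a strategy that wins with credit $\vec b$, and let $X_\sigma\subseteq\NN^m$ be the set of energies with which it visits $v_\sigma$. For $t\geq0$, let
\[g_\sigma(t)\eqdef\inf\{(t\vec e_1+\vec n)\cdot\vec x:\vec x\in X_\sigma\}\;.\]
Let $\sigma=i\bmod2$. At a visit to $v_\sigma$ that comes close enough to $g_\sigma(t_i)$, the strategy cannot enter $F_\sigma$, since Player~2 could then return to $v_\sigma$ below the infimum. So it changes sides, and
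\begin{equation}\label{eq-switch}
g_{1-\sigma}(t_i)\leq g_\sigma(t_i)-W\;.
\end{equation}
Starting with $i=0$, this also shows that both sets are non-empty. Thus $g_0$ and $g_1$ are finite, non-negative, and concave.

Let $a_{\sigma,i}$ be the slope of the chord of $g_\sigma$ over $[t_{i-1},t_i]$. By concavity it does not increase with $i$. By~\eqref{eq-switch}, the differences $a_i\eqdef a_{0,i}-a_{1,i}$ alternate in sign, and $|a_i|\geq2W/(t_i-t_{i-1})$. By the Cauchy--Schwarz inequality,
\[\sum_{\sigma}(a_{\sigma,1}-a_{\sigma,P})\geq\sum_{i<P}|a_{i+1}-a_i|\geq\sum_{i\leq P}|a_i|\geq2WP^2\;.\]
So $a_{\sigma,1}-a_{\sigma,P}\geq WP^2$ for some $\sigma$. All chord slopes of $g_\sigma$ lie between the infimum and the supremum of the first coordinate on $X_\sigma$, which gives~(3). In particular they are non-negative, so $WP^2\leq a_{\sigma,1}\leq g_\sigma(t_0)/t_0\leq g_0(t_0)\leq(m+1)\|\vec b\|$. This gives~(2).
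\end{proof}

Here $N=O(W^{1+\eps})$, so the exponent $2r+1$ in Lemma~\ref{lem-cube} and Theorem~\ref{th-upper} cannot be lowered, even when $d=r$. The same holds with $\|E\|=1$. Indeed, an edge can be \emph{subdivided} into at most $W$ edges of norm at most $1$, monotonically in each coordinate, without changing the winning credits.

\section{Complexity Lower Bounds}\label{sec-lower}

We now show that no step of the recurrence~\eqref{eq-tau} can be improved. As in the constructions of Lipton~\cite{lipton76} and of Courtois and Schmitz~\cite{courtois14}, small counters serve to test larger ones. We spend just one unit of rank on each counter, by giving it exactly the capacity that a shuttle game needs.

\subsection{Critical Capacities}
Fix $r\geq2$ and a small $\eps>0$, and let $W$ be large. The constants in $O(\eps)$ depend only on $r$. For $1\leq j\leq r$, let
\[W_0\eqdef W\;,\qquad h_j\eqdef h(r-j+1)\;,\qquad\ell_j\eqdef\bigl\lfloor W_{j-1}^{h_j-\eps}\bigr\rfloor\;,\qquad W_j\eqdef W_{j-1}\ell_j\;.\]
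Let $H_j$ be the graph $H(r-j+1,W_{j-1})$, acting on the coordinates $j,\dots,r$ of $\ZZ^r$.

We define capacities $c_r,\dots,c_1$ in this order. Given $c_{j+1},\dots,c_r$, let $c_j$ be the least capacity for coordinate $j$ with which Player~1 wins $H_j$ from some initial energy. By Theorem~\ref{th-wide},
\[\ell_j\leq c_j\leq2W_{j-1}^{h_j+\eps}\;.\]
For the existence of $c_j$ and the upper bound, note that the later coordinates leave enough room: for $i>j$ and small $\eps$, we have $c_i\geq\ell_i\geq\lfloor W_j^{1-\eps}\rfloor\geq2W_{j-1}^{h_j+\eps}$. By~\eqref{eq-tau},
\begin{equation}\label{eq-volume}
\ell_1\cdots\ell_r\geq W^{\tau(r)-1-O(\eps)},\quad c_1\cdots c_r\leq W^{\tau(r)-1+O(\eps)},\quad\ell_r\geq W^{\tau(r)/2-O(\eps)}.
\end{equation}
So $\vec c\eqdef(c_1,\dots,c_r)$ can be computed in time $W^{\tau(r)-1+O(\eps)}$, by binary search over explicit safety games.

\subsection{Testing Counters}
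All the games in this subsection have capacities $\vec c$, and $\vec x$ denotes an energy between $\vec 0$ and $\vec c$. A graph has \emph{height} $j$ if its weights are supported on the coordinates $j,\dots,r$ and have norm at most $W_{j-1}$. A \emph{test} for a property is a graph with an initial vertex, from which Player~1 wins with energy $\vec x$ if and only if $\vec x$ has the property. Note that she loses if she stays forever on a self-loop of non-zero weight.

\begin{lemma}\label{lem-test}
For $p\leq2W^\eps$ and $0\leq a\leq c_j$, the properties $\vec x(j)\equiv a\pmod p$ and $\vec x(j)=a$ have tests of height $j$ with $W^{O(\eps)}$ edges.
\end{lemma}
\begin{proof}
In the first test, Player~1 sets the coordinates $j,\dots,r$ to any values she likes, along a chain of vertices each with one self-loop $\pm\vec e_i$. Then $H_j$ is played. Throughout, the vertices store a register in $\{0,\dots,p-1\}$, which starts at $a\bmod p$ and follows the changes of coordinate $j$ modulo $p$. Before each move of $H_j$, Player~2 may subtract the register from coordinate $j$ and go to a dead end of his own.

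If the congruence holds, the register always equals $\vec x(j)\bmod p$. The subtraction is then harmless, and Player~1 wins by the definition of $c_j$. If it fails, the register is non-zero whenever $\vec x(j)=0$. To win, she would have to play $H_j$ with $1\leq\vec x(j)\leq c_j$, which contradicts the minimality of $c_j$.

To test $\vec x(j)=a$, let Player~2 choose among the congruence tests for the primes in $[W^\eps,2W^\eps]$. For large $W$, their product exceeds $c_j$.
\end{proof}

\begin{lemma}\label{lem-height}
A graph of height $j+1$ can be turned into one of height $j$, with $W^{O(\eps)}$ times as many edges, that has the same winner from each original vertex and each energy.
\end{lemma}
\begin{proof}
Replace an edge of weight $\vec w$ by the following sequence, for each $i>j$ in turn. Write $\vec w(i)=\pm(aW_{j-1}+a')$, with $0\leq a\leq\ell_j$ and $0\leq a'<W_{j-1}$.
\begin{enumerate}
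\item Player~1 iterates a self-loop $-\vec e_j$. Then Player~2 may leave for the test $\vec x(j)=0$.
\item Player~1 iterates a self-loop $\vec e_j\pm W_{j-1}\vec e_i$. Then Player~2 may leave for the test $\vec x(j)=a$.
\item An edge adds $\pm a'\vec e_i$.
\end{enumerate}
If she stops a loop at the wrong value, Player~2 wins the test. Otherwise he loses the tests, and the sequence adds exactly $\vec w(i)$ to coordinate $i$. It does so monotonically, so it violates a bound if and only if the original edge does. The only other effect is on coordinate $j$, which the original graph does not use.
\end{proof}

Applying this lemma at most $r-1$ times, we may assume that all the tests of Lemma~\ref{lem-test} have weights of norm at most $W$, and still $W^{O(\eps)}$ edges.

\subsection{The Lower Bounds}
SETH~\cite{impagliazzo01} states that for every $\eta>0$ there is a $k$ such that the satisfiability of $k$-CNF formulas with $n$ variables cannot be decided in time $O(2^{(1-\eta)n})$.

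\begin{theorem}\label{th-lower}
Fix $r\geq2$ and $\eta>0$, and consider game graphs of dimension $2r$ and rank at most $r$, with $\|E\|=1$.
\begin{enumerate}
\item There are arbitrarily large such graphs in which a Pareto limit contains a vector of norm at least $N^{\tau(r)/2-\eta}$.
\item Under SETH, the given initial credit problem on such graphs, with a credit of $O(\log|E|)$ bits, is not solvable in time $O(|E|^{\tau(r)-\eta})$.
\end{enumerate}
\end{theorem}
\begin{proof}
For~(1), reduce $H_r$ to height $1$, subdivide its edges, and double it. The result has $W^{1+O(\eps)}$ vertices, and some credit $(\vec x,\vec c-\vec x)$ wins. Let $\vec b$ be a minimal winning credit below that one. A strategy that wins with $\vec b$ also wins the game with capacities $\vec c$. So when Player~2 never leaves for a test, it simulates the edges of $H_r$ exactly, and coordinate $r$ varies by at least $\ell_r$. Hence $\vec b(r)+\vec b(2r)\geq\ell_r$. We conclude by~\eqref{eq-volume}, taking $\eps$ small.

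For~(2), consider a $k$-CNF formula with $n$ variables and $O(n^k)$ clauses. We store $\lfloor\log W\rfloor$ variables in the vertices. We split the others into blocks of $\lfloor\eps\log W\rfloor$ variables. To each block we assign a coordinate $j$ and its own prime $p\in[W^\eps,2W^\eps]$, and we map the residues modulo $p$ onto the assignments of the block. Coordinate $j$ receives at most $\log\ell_j/\log(2W^\eps)$ blocks. By the Chinese remainder theorem, its values then realise all the assignments of these blocks. By~\eqref{eq-volume} there is room for $(\tau(r)-O(\eps))\log W$ variables, so we can take
\[W=2^{n/(\tau(r)-O(\eps))}\;.\]

In the game, Player~1 starts with energy $\vec 0$ and raises each coordinate as she likes. She then moves to one of at most $W$ vertices, which represents an assignment of the stored variables. Player~2 picks a clause that this assignment does not satisfy, and loses if there is none. Player~1 picks a block and a residue whose assignment satisfies the clause, and the corresponding congruence test is played. She wins if and only if the formula is satisfiable.

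The tests are shared, so only $W^{O(\eps)}$ edges have non-zero weights. Subdividing and doubling gives an energy game with $W^{1+O(\eps)}$ edges and credit $(\vec 0,\vec c)$. Its construction, including that of $\vec c$, takes time $W^{\tau(r)-1+O(\eps)}$. We may assume $\eta\leq1$. An algorithm as in the statement would then decide satisfiability in time $W^{\tau(r)-\eta+O(\eps)}$. For $\eps$ small in terms of $r$ and $\eta$, this is $O(2^{(1-\eta')n})$ with $\eta'>0$ independent of $k$, which contradicts SETH.
\end{proof}

\section{Concluding Remarks}

Energy games of fixed rank are solvable in pseudo-polynomial time, for arbitrary and for given initial credit. Theorem~\ref{th-wide} uses only $r$ coordinates, and Theorem~\ref{th-lower} uses only doubled graphs, so our results also settle the exponents in two classical settings.

\begin{corollary}
Fix $d\geq2$. The optimal exponent of $N$ in the small hypercube property of $d$-dimensional bounding games, and in the credit that suffices in $d$-dimensional energy games, is $2d+1$. Under SETH, the optimal exponent of $|E|\cdot\|E\|$ in the time needed to solve $d$-dimensional games with given credit and capacities is $2^{d-1}(d+1)!$.
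\end{corollary}

Three questions are not answered here. We do not claim that the running time for arbitrary initial credit has the optimal exponent. For the Pareto limit in rank~$2$, we have the lower bound $6$ on the exponent but no matching upper bound. Finally, for given credit without capacities and as a function of the dimension alone, our results only place the running time exponent between $\tau(\lfloor d/2\rfloor)$, under SETH and for $d\geq4$, and $\tau(d)$.

\appendix
\section{Linear Algebra}\label{sec-algebra}

\subsubsection*{Small Generators}
The bounds of Lemma~\ref{lem-cramer} come from Cramer's rule.

\begin{proof}[Proof of Lemma~\ref{lem-cramer}]
Take a $d\times r$ matrix whose columns are weights of $\widehat G$ that form a basis of $S$. For an independent set $J$ of $r-1$ coordinates, let $\vec p_J(i)$ be the determinant of the rows in $J$ followed by row $i$. Then $\vec p_J$ is an integer vector of $S$, of norm at most $r!\,(2\beta)^r$, that vanishes exactly on the closure of $J$. For a basis $I$ and $\vec x\in S$, we have
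\[\vec x=\sum_{i\in I}\frac{\vec x(i)}{\vec p_{I\setminus\{i\}}(i)}\;\vec p_{I\setminus\{i\}}\;,\]
which gives~(1). The pointed cone $S^+$ is generated by its extreme rays. On each of them $r-1$ independent coordinates vanish, so it is generated by some $\pm\vec p_J$. This gives~(2).
\end{proof}

\subsubsection*{An Approximation Lemma}
We use Minkowski's theorem~\cite{cassels}: a compact convex set in $\RR^k$ that is symmetric about the origin, and has volume at least $2^k\det\Gamma$, contains a non-zero point of the $k$-dimensional lattice $\Gamma$.

\begin{lemma}\label{lem-lattice}
Let $\Gamma$ be a lattice of dimension $1\leq k\leq r$ whose non-zero vectors have length at least $\delta$, and let $\vec u\neq\vec 0$ lie in its span. There are a primitive $\gamma\in\Gamma$ and $t>0$ such that $\|\gamma-t\vec u\|_2\leq\delta/2$ and $\|\gamma\|_2=O(\det\Gamma/\delta^{k-1})$, and such that the non-zero vectors in the projection of $\Gamma$ onto $\gamma^\perp$ have length at least $\delta/4$.
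\end{lemma}
\begin{proof}
Consider the cylinder of radius $\delta/2$ around the line $\RR\vec u$. By Minkowski's theorem, it contains a non-zero lattice point whose component along the line has length $O(\det\Gamma/\delta^{k-1})$. The point has length at least $\delta$, so its length is at most twice that of this component.

Let $\gamma$ be a shortest non-zero lattice point in the cylinder. It is primitive. After changing its sign if necessary, its projection on the line is $t\vec u$ with $t>0$.

Suppose that a lattice point $\gamma'\notin\RR\gamma$ can be written as $a\gamma+\vec p$ with $\|\vec p\|_2<\delta/4$. Subtracting an integer multiple of $\gamma$, we may assume $|a|\leq1/2$. Then $\gamma'$ is within $\delta/4+\delta/4$ of $\RR\vec u$, and $\|\gamma'\|_2<\|\gamma\|_2/2+\delta/4<\|\gamma\|_2$. This contradicts the choice of~$\gamma$.
\end{proof}

\end{document}
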